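\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\BP}{{\mathbb P}}
\newcommand{\BK}{{\mathbb K}}
\newcommand{\sA}{{\mathcal A}}
\newcommand{\sB}{{\mathcal B}}
\newcommand{\sC}{{\mathcal C}}
\newcommand{\sD}{{\mathcal D}}
\newcommand{\sE}{{\mathcal E}}
\newcommand{\sF}{{\mathcal F}}
\newcommand{\sG}{{\mathcal G}}
\newcommand{\sK}{{\mathcal K}}
\newcommand{\sN}{{\mathcal N}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\cC}{\check{\mathcal C}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
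\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\At}{At}
\DeclareMathOperator{\disc}{disc}

\begin{document}

\title[Complete intersections with pseudoeffective tangent bundle]{Nonsingular complete intersections with pseudoeffective tangent bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
H\"oring, Liu and Shao determined the nonsingular hypersurfaces with pseudoeffective tangent bundle, and Shao and Zhong extended their result to very general complete intersections. We settle the problem for all nonsingular complete intersections of dimension at least two: the tangent bundle is pseudoeffective exactly for linear spaces, quadrics and intersections of two quadrics. When some equation has degree at least three, polar curves give an effective vanishing theorem. For intersections of three or more quadrics, we study the Hamiltonian vector field of a symmetric tensor, and the way it moves second fundamental forms and minimal rational curves.
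\end{abstract}

\maketitle

\section{Introduction}

A symmetric tensor on a projective manifold $X$ is a section of $\Sym^mT_X$ with $m>0$, that is, a homogeneous function of positive degree on $T^*X$. The numerical counterpart of their existence is the \emph{pseudoeffectivity} of $T_X$, which means that the tautological class of the projectivized cotangent bundle is pseudoeffective. Either property is hard to decide, even when the equations of $X$ are given.

For a nonsingular hypersurface of dimension at least two, $T_X$ is pseudoeffective if and only if the degree is at most two \cite{HLS}. A new example appears in codimension two. On a nonsingular intersection of two quadrics, the discriminants of the second fundamental forms, restricted to hyperplanes of the tangent spaces, are symmetric tensors, and they define a Lagrangian fibration of $T^*X$ \cite{BEHLV}. This raises the following question.

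\begin{question}\label{q}
Is there any other nonsingular complete intersection of dimension at least two with a symmetric tensor, or with pseudoeffective tangent bundle?
\end{question}

The best result so far is due to Shao and Zhong \cite[Theorem 1.6]{SZ}. It uses \cite{HL} and an appendix by Liu.

\begin{theorem}[Shao--Zhong]\label{t.SZ}
A nonlinear nonsingular complete intersection has big tangent bundle if and only if it is a quadric. If it has dimension at least two and is very general in its deformation family, then its tangent bundle is pseudoeffective if and only if its type is $(2)$ or $(2,2)$.
\end{theorem}

The second statement is proved by semicontinuity from one member of each family, so it does not apply to a prescribed variety. Special members of a family can carry tensors that the general member lacks; the Fano threefolds of genus $12$ with vector fields are an example. Our main result is that Question \ref{q} has a negative answer, with no generality assumption.

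\begin{theorem}\label{t.main}
Let $X\subset\BP^N$ be a nonsingular complete intersection of dimension $n\geq2$. The following are equivalent.
\begin{itemize}
\item[(i)] $T_X$ is pseudoeffective.
\item[(ii)] $H^0(X,\Sym^mT_X)\neq0$ for some $m>0$.
\item[(iii)] $X$ is a linear space, a quadric, or an intersection of two quadrics.
\end{itemize}
\end{theorem}

In particular, outside the list in (iii), all regular functions on $T^*X$ and all global differential operators on $X$ are constants. For most types we obtain an effective statement.

\begin{theorem}\label{t.eff}
Let $X$ be a nonsingular complete intersection of dimension $n\geq2$ and type $(d_1,\dots,d_c)$, with all $d_i\geq2$. Let $h_j$ be the complete symmetric polynomial of degree $j$ in $d_1-1,\dots,d_c-1$, and put $\tau=h_n/h_{n-1}-2$. Then
\[H^0(X,\Sym^mT_X\otimes\sO(k))=0\quad\text{for }k<\tau m.\]
If $c\geq2$, then $\tau>\max d_i-3$.
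\end{theorem}

This extends the bound $d-3$ of \cite{HLS} to higher codimension. For a Fano intersection of quadrics, however, $\tau$ is negative, and most of the paper deals with that case.

We proceed as follows. The covectors on whose kernel the second fundamental form has a singular base locus form a divisor in $T^*X$. It is the total dual VMRT (variety of minimal rational tangents) of \cite{Hw,OCW,HLS}, and it is swept out by complete rational curves. The Hamiltonian vector field of a symmetric tensor is tangent to this divisor. When the Fano index is at least three, we differentiate the restricted second fundamental form along this field. The result is expressed by tensors of smaller degree, so a tensor of minimal degree cannot exist (Section \ref{s.high}). One ingredient is the finiteness of the discriminant map of second fundamental forms, which Jeong proved for two quadrics \cite{Je}. When the index is one or two, the Hamiltonian flow would make the space of minimal rational curves uniruled, and Hodge theory forbids this (Section \ref{s.low}). Section \ref{s.rank} provides the passage from pseudoeffectivity to actual tensors.

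For Fano intersections of quadrics, our proof gives no explicit positive bound in place of $\tau$. It would be interesting to find one.

\section{Preliminaries}

We work over $\C$. We write $\BP V$ for the space of lines in $V$, and use the same letter for a point of $\BP V$, its line, and a generator of that line.

\begin{notation}
Let $X\subset\BP V=\BP^N$ be as in Theorem \ref{t.eff}, so that $N=n+c$. Put $Y=T^*X$, let $P$ be its projectivization, and let $\pi$ denote both projections to $X$. Let $H$ be the hyperplane class, and let $\sO(-\zeta)\subset\pi^*\Omega_X$ be the tautological bundle on $P$. Put
\[R_k=H^0(Y,\pi^*\sO(k))=\bigoplus_{m\geq0}H^0(P,\sO(m\zeta+kH)).\]
On $Y$ we have the Liouville form $\theta$, the symplectic form $\sigma=d\theta$ and the Euler field $E$. The Hamiltonian field of $f\in R_0$ is denoted by $v_f$.
\end{notation}

Besides Bott's formula and the Buchsbaum--Rim complex \cite[A2.6]{Ei}, we use the following known results.

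\begin{theorem}\label{t.known}
\
\begin{itemize}
\item[(i)] If $L$ is a pseudoeffective line bundle on a projective manifold, there is an ample $A$ with $H^0(L^m\otimes A)\neq0$ for all $m>0$ \cite[V.1.4]{Na}. So if $T_X$ is pseudoeffective, then $\dim R_k=\infty$ for some $k\geq0$.
\item[(ii)] $H^0(X,\Omega^p_X(k))=0$ for $1\leq p<n$ and $k\leq p$ \cite{BR}.
\item[(iii)] On a projective manifold, take slopes with respect to a curve class that is nonnegative on effective divisors. Then a torsion-free sheaf has a unique maximal destabilizing subsheaf, and $\mu_{\max}$ is additive under reflexive tensor products \cite{GKP}.
\item[(iv)] Let $\sD$ be a filtered $\mathbb Q$-algebra with $\gr\sD$ commutative and noetherian, and let $M$ be a $\sD$-module with a good filtration. Then every minimal prime of $\gr M$ is closed under the Poisson bracket \cite{Ga}.
\item[(v)] $T_X$ is not pseudoeffective if $X$ is a cubic hypersurface \cite{HLS}, or if $K_X$ is trivial \cite{Na,HP}.
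\end{itemize}
\end{theorem}

\section{Polar curves and polar surfaces}\label{s.polar}

Let $\sN\subset X\times\BP V^*$ be the conormal variety, and let $G$ be the hyperplane class of $\BP V^*$. Since $N_X(-1)=\bigoplus\sO(d_i-1)$ is ample, the Gauss map $\gamma:\sN\to\BP V^*$ is finite. The polar degrees of $X$ are
\[\mu_j=H^{n-j}G^{c-1+j}=h_j\deg X.\]

Let $\widetilde P$ be the variety of triples $(x,h,L)$, where $(x,h)\in\sN$ and $h\subset L\subset x^\perp$ with $\dim L=2$. It has dimension $2N-3$. Reducing $L$ modulo the conormal space at $x$ defines a rational map $\widetilde P\dashrightarrow P$. This map is smooth outside a subset of codimension at least $n$, and it identifies $L/h$ with $\sO(H-\zeta)$.

\begin{definition}
Take general subspaces $A_2\subset A_3\subset A_4$ of $V^*$, of the indicated dimensions. Let $\Gamma\subset\widetilde P$ be the curve defined by $L\subset A_3$. For $n\geq3$, let $S\subset\widetilde P$ be the surface defined by $L\subset A_4$ and $L\cap A_2\neq0$.
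\end{definition}

Both are inverse images of general Schubert varieties. By Kleiman's transversality theorem \cite{Kl}, they map regularly to $P$, and they meet the inverse image of any given subvariety of $P$ properly.

\begin{lemma}\label{l.polar}
We have $H\cdot\Gamma=\mu_{n-1}$ and $\zeta\cdot\Gamma=2\mu_{n-1}-\mu_n$. Moreover,
\[\zeta H\cdot S=2\mu_{n-2},\qquad \zeta^2\cdot S=3\mu_{n-2}-\mu_n.\]
\end{lemma}

\begin{proof}
The variety $\gamma^{-1}(\BP A_j)$ has dimension $j-2$. Given $h\subset A_j$, the condition $A_j\subset x^\perp$ has codimension $j-1$, so it holds nowhere on this variety. Thus $\sE_j=(A_j\cap x^\perp)/h$ is a bundle of rank $j-2$, with Segre class $(1-G)(1+H)$. We have $\Gamma=\BP\sE_3$, and $S\subset\BP\sE_4$ has class $\eta+G$, where $\eta=\zeta-H$. On $\Gamma$ we get $\eta=H-G$. On $\BP\sE_4$, the classes $\eta,\eta^2,\eta^3$ push forward to $1$, $H-G$, $-GH$. Expanding gives the formulas.
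\end{proof}

\begin{proof}[Proof of Theorem \ref{t.eff}]
An effective divisor of class $m\zeta+kH$ has nonnegative degree on a general $\Gamma$. By Lemma \ref{l.polar}, this means $k\geq\tau m$. If $c\geq2$, then $h_n>(d_i-1)h_{n-1}$ for every $i$.
\end{proof}

\section{Discriminants of second fundamental forms}

\begin{notation}\label{n.quad}
From now until the final proof, $X$ is a Fano intersection of $c\geq3$ quadrics. Its index is $r=n+1-c\geq1$. Let $\Lambda$ be the space of quadratic equations of $X$. For $t\in\Lambda$, let $Q_t$ denote both the bilinear form and the map $V\to V^*$. We write $Q(u,v)\in\Lambda^*$ and $q(u)=Q(u,u)$, and we put $Qu=\{Q_tu\mid t\in\Lambda\}\subset V^*$. The Gauss map is the finite morphism
\begin{equation}\label{e.gauss}
X\times\BP\Lambda\to\BP V^*,\qquad (x,t)\mapsto Q_tx.
\end{equation}
The affine tangent space at $x$ is $\widehat T_x=(Qx)^\perp$. The bundle $U=T_X(-1)$ has fibers $\widehat T_x/x$, and the second fundamental form is the restriction of $q$ to $U$. Its base scheme $\sC_x\subset\BP U_x$ parametrizes the lines through $x$.

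On $P$, let $K\subset U$ be the kernel of the tautological covector $\xi$, and let $\Pi\subset V\otimes\sO$ be the inverse image of $K$. Then
\begin{equation}\label{e.det}
c_1(U)=-(c-1)H,\qquad c_1(K)=-\zeta-(c-2)H.
\end{equation}
The \emph{degree} of a divisor or sheaf on $X$, $Y$ or $P$ is the coefficient of $H$ in its first Chern class.
\end{notation}

By Theorem \ref{t.known}(ii), a subsheaf $\sE\subset T_X$ of rank $\rho$ satisfies
\begin{equation}\label{e.sub}
\deg\sE\leq\rho-c\qquad(0<\rho<n).
\end{equation}
Hence $H^0(T_X(1))=0$, and $T_X$ is stable and therefore simple. It follows that $H^0(P,T_P)=0$.

For $c=2$, the next statement is due to Jeong \cite[Proposition 3.9]{Je}, who computed the map explicitly.

\begin{proposition}\label{p.disc}
The discriminant map $\disc:x\mapsto[\det(Q_t|_{U_x})]$ is a finite morphism from $X$ to $\BP(\Sym^n\Lambda^*)$.
\end{proposition}

\begin{proof}
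The map is given by sections of the ample bundle $(\det U)^{-2}$, so it suffices to exclude base points. Suppose that $Q_t|_{U_x}$ is degenerate for all $t$. Near a general $t$, choose a kernel vector $u(t)\neq0$ holomorphically. Differentiating $Q_tu(t)=0$ in $U_x^*$ and pairing with $u(t)$ gives $q(u(t))=0$. So the line $\langle x,u(t)\rangle$ lies on $X$, and $Q_t$ maps it into $Qx$. Then \eqref{e.gauss} sends a set of dimension $c$ into $\BP(Qx)=\BP^{c-1}$, which contradicts its finiteness.
\end{proof}

The Jacobian of the equations of $\sC_x$ has rank less than $c$ at $u$ exactly when $Q_tu\in Qx$ for some $t\neq0$. This happens exactly when the line $\langle x,u\rangle$ is not free. Let $X^o\subset X$ be the dense open set that meets no nonfree line.

\begin{lemma}\label{l.nonfree}
A general point of any prime divisor $Z\subset X$ lies on only finitely many nonfree lines.
\end{lemma}

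\begin{proof}
Suppose not. Then an irreducible family of nonfree lines sweeps out $Z$, and a general point $x\in Z$ lies on a complete curve $B$ of such lines which includes a general member $\ell$. The deformations of $\ell$ generically generate $T_Z|_\ell$. Since $\ell$ is not free, the saturated conormal line of $Z$ in $\Omega_X|_\ell$ has degree $j>0$.

Normalize $B$, and let $p:\BP\sE\to B$ be the family of lines, with $\sE\subset V\otimes\sO_B$. On this surface, the saturated conormal line of $Z$ is a line bundle of degree $j$ on the fibers. It is trivial along the section contracted to $x$, because $Z$ is smooth at $x$. So it equals $\sO(jH)$. The conormal sequence of $X$ now gives
\[\Sym^j\sE^*\subset p_*\Omega_X\subset R^1p_*(\Lambda\otimes\sO(-2))=\Lambda\otimes\det\sE.\]
The first bundle has sections and the last has none, a contradiction.
\end{proof}

Call $p\in\BP V$ a \emph{vertex} if $Q_tp=0$ for some $t\neq0$. No vertex lies on $X$.

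\begin{lemma}\label{l.vertex}
If $2c\leq n+4$, then the points of $P$ at which $\Pi$ contains a vertex form a set of codimension at least two.
\end{lemma}

\begin{proof}
The map $q$ is finite on the cone of vertices, and its differential at $p$ has rank $j=\dim Qp\leq c-1$. So the vertices with a given $j$ form a set of dimension at most $j-1$.

Fix such a vertex $p$. The points $x$ with $p\in\widehat T_x$ form the linear section $X\cap(Qp)^\perp$. Suppose that it has a component of dimension greater than $n-j$. At every point $x$ of this component, some nonzero element of $Qp$ is conormal to $X$, and hence vanishes at $p$. Since $q(p)\neq0$, these elements lie in a $\BP^{j-2}$. The finiteness of \eqref{e.gauss} gives $n-j+1\leq j-2$, so $2c\geq n+5$, contrary to the assumption.

Thus the pairs $(x,p)$ form a set of dimension at most $n-1$. The triples $(x,p,\xi)$ with $\xi(p)=0$ then form a set of dimension at most $2n-3$.
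\end{proof}

\begin{definition}
Let $r\geq2$. Define
\[\Sigma=\{(u,t)\in\BP K\times\BP\Lambda\mid q(u)=0,\ Q_t(u,K)=0\}.\]
Let $\Delta$ denote the image of $\Sigma$ in $P$, and also the cone over it in $Y$.
\end{definition}

For a free line $\ell=\langle x,u\rangle$ we have $H^0(\ell,\Omega_X|_\ell)\cong\Lambda$. The section $\omega$ attached to $t$ takes the value $Q_tu$ at $x$. Its graph is a complete rational curve $C\subset Y$, which we call a \emph{lifted line}.

\begin{proposition}\label{p.dual}
Let $r\geq2$.
\begin{itemize}
\item[(i)] $\Delta$ is a hypersurface. Each of its components is swept out by the lifts of one irreducible family of free lines.
\item[(ii)] Near a general lifted line $C$, the family $\BP^1\times B\to Y$ of lifted lines is an immersion. Its tangent bundle along $C$ is $T'=T_C\oplus\sO^{2n-2}$, its normal bundle is $\sO(-2)$, and $T'=T_C^\perp$ with respect to $\sigma$.
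\item[(iii)] Some component $\cC$ of $\Delta$ has degree $b>0$. Every effective divisor on $Y$ has nonnegative degree, and no nonzero element of $R_0$ vanishes on $\cC$.
\item[(iv)] For $f\in R_0$, the field $v_f$ is tangent to $\Delta$.
\end{itemize}
\end{proposition}

\begin{proof}
For $x\in X^o$, the fiber of $\Sigma$ is the graph of the finite morphism
\begin{equation}\label{e.dual}
\sC_x\times\BP\Lambda\to\BP U_x^*,\qquad(u,t)\mapsto Q_tu,
\end{equation}
whose source is smooth of dimension $n-2$. Globally, $\Delta$ is the zero set of the discriminant of $c$ quadrics in $n-1$ variables \cite{Be}; for $r=2$ this is the resultant. The discriminant is a section of a positive power of $\det K^*$. By Lemma \ref{l.nonfree} and Bertini's theorem, every component of $\Delta$ dominates $X$. This proves (i). By \eqref{e.det}, some component $\cC$ has positive degree.

The map \eqref{e.dual} is immersive at $(u,t)$ if and only if $Q_t$ is nondegenerate on $(Qx+Qu)^\perp/\langle x,u\rangle$. This condition holds generically, and it depends only on the line and on $t$. So the family is immersed along all of a general $C$. The normal bundle has degree $-2$ because $K_Y$ is trivial. Also $\sigma(T_C,T')=0$, because $\Hom(T_C\otimes T',\sO)=0$. This proves (ii).

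A prime divisor $D\neq\cC$ has degree $D\cdot C\geq0$, where $C\subset\cC$ is general. The divisor of a function has degree zero, so it cannot contain $\cC$. This proves (iii). Finally, $f$ is constant on $C$, so $v_f\in T_C^\perp=T'$.
\end{proof}

\section{Sections along the total dual VMRT}\label{s.rank}

In this section $r\geq2$, and $\cC$ is as in Proposition \ref{p.dual}. Subsheaves on $Y$ are assumed to be $\C^*$-invariant, so that they descend to $P$. Theorem \ref{t.known}(iii) applies to the class of $C$, which computes our degree. The proof below follows the method of jets along leaves in \cite{Bo,CP}. The gain comes from the divisibility of sections along $\cC$.

\begin{proposition}\label{p.rank}
Assume the following.
\begin{itemize}
\item[$(*)$] No saturated subsheaf $\sF\subset T_Y$ of nonnegative degree satisfies $T_C\subset\sF\subset T\cC$ at a general point of $\cC$.
\end{itemize}
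Then $R_k$ has finite rank over $R_0$ for every $k\geq0$.
\end{proposition}

\begin{proof}
\emph{Step 1. A foliation.} The bundle $T_Y|_C$ is filtered with quotients $T_C=\sO(2)$, $\sO^{2n-2}$ and $\sO(-2)$. So a saturated subsheaf of $T_Y$ of positive degree would contradict $(*)$. Thus $T_Y\cong\Omega_Y$ is semistable of degree zero.

Let $\sA\subset\Omega_Y$ be the largest subsheaf of degree zero that annihilates $T_C$ at a general point of $\cC$. It exists and is saturated, because sums and saturations of such subsheaves have the same properties. By $(*)$, its general fiber along $\cC$ does not contain the conormal line of $\cC$.

Let $\sG_0\subset T_Y$ be the annihilator of $\sA$, and let $\sG$ be the foliation generated by $\sG_0$. The bracket maps $\wedge^2\sG_0$ linearly to $T_Y/\sG_0$. Both sheaves are semistable of degree zero, so the image has degree zero. Iterating, we find $\deg\sG=0$.

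Let $\sA_1\subset\sA$ be the conormal sheaf of $\sG$, and let $d$ be its rank. Along a general $C$, the trivial bundle $\det\sA_1$ maps nontrivially to $\wedge^d(T'/T_C)^*$, which is also trivial. This map therefore has no zeros on $C$. Hence $\sG$ is regular along $C$, tangent to $C$, and transverse to the branch $\BP^1\times B$.

Put $\BK=\C(Y)$. The divisor of a rational first integral of $\sG$ is a union of leaves near $C$. By transversality it does not contain a general $C$, so it is disjoint from $C$. Its components then have degree zero and are principal. Therefore
\begin{equation}\label{e.int}
\BK^{\sG}\subset\operatorname{Frac}R_0.
\end{equation}

\emph{Step 2. Divisibility.} Take $B$ to be a small polydisc. Let $I$ be the ideal of $\BP^1\times B$ in its formal neighborhood, so that $I^j/I^{j+1}=\sO(2j)$. Since $C$ is simply connected, $\sG$ is defined near $C$ by functions $y_1,\dots,y_d$. Complete their restrictions to coordinates $y_1,\dots,y_{2n-2}$ on $B$. These extend to formal functions, since $H^1(\sO(2j))=0$ for $j\geq0$. For the same reason, a generator of $I/I^2\otimes\sO(-2H)$ extends to a formal section $\tilde w$ of $I(-2H)$.

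Choose linear forms $x_0,x_1$ that are coordinates on the line, and put $z=x_1/x_0$ and $w=x_0^2\tilde w$. By induction on the power of $I$, every $s\in R_k$ has an expansion
\[s/x_0^k=\sum_{p\geq0}w^ps_p(y,z),\qquad \deg_zs_p\leq k+2p.\]
So each operator
\begin{equation}\label{e.op}
\partial_y^\alpha\,\partial_w^l\circ w^{-e}\circ\partial_z^\beta,\qquad e=\max\{0,\lceil(\beta-k)/2\rceil\},
\end{equation}
takes $s/x_0^k$ to a formal function without poles.

\emph{Step 3. A negative sheaf.} Pass to a resolution of a double cover of $P$ that is ramified along $\cC$, and divide all degrees on it by two. Let $\Omega_h$ be the subsheaf of the pull-back of $\Omega_Y$ which consists of forms annihilating $T_C$ on the reduced divisor over $\cC$. Along this divisor it is generated by $dy$, $dw$ and $w^{1/2}dz$. We claim that
\[\mu_{\max}(\Omega_h/\sA)=-\varepsilon<0.\]
The maximal destabilizing subsheaf is Galois invariant. So it has the form $(\sB\cap\Omega_h)/\sA$, where $\sB\subset\Omega_Y$ is saturated and strictly contains $\sA$. If $\sB$ annihilates $T_C$, the degree is $\deg\sB$, which is negative by the maximality of $\sA$. Otherwise the degree is $\deg\sB-b/2<0$. This proves the claim.

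\emph{Step 4. Jets.} Let $\sD$ be the ring of differential operators generated by $\BK$ and $\sG$. Let $M$ be its quotient by the annihilator of $R_k/x_0^k$. Then $A=\gr M$ is a graded quotient of $\Sym_\BK\sG$.

Outside codimension two, the leafwise $i$-jets of elements of $R_k$ generate a sheaf of nonnegative degree. This sheaf is filtered by the sheaves of leading terms $G_j\subset\Sym^j\sG^*\otimes\sO(k)$, for $j\leq i$. The generic fiber of $G_j$ is dual to $A_j$. Pairing a leading term with the symbols of the leafwise operators \eqref{e.op} shows that
\[G_j\subset\Sym^j(\Omega_h/\sA_1)\otimes\sO(kH+\tfrac k2\cC).\]
Filter the symmetric power with quotients $\Sym^{j-e}(\sA/\sA_1)\otimes\Sym^e(\Omega_h/\sA)$. Such a quotient has $\mu_{\max}\leq-e\varepsilon$. The dual filtration of $A$ is given by the powers of the ideal $J$ generated by $\sG_0$. The inequality $\sum_{j\leq i}\deg G_j\geq0$ therefore gives
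\begin{equation}\label{e.growth}
\varepsilon\sum_{e\geq1}\dim(J^e)_{\leq i}\ \leq\ k(1+b/2)\dim A_{\leq i}.
\end{equation}

Suppose that $A$ has Krull dimension $a>0$, and let $\mathfrak p$ be a minimal prime of dimension $a$. If $J\not\subset\mathfrak p$, then $\dim(J^e)_{\leq i}\geq\dim(A/\mathfrak p)_{\leq i-e}$. The left side of \eqref{e.growth} then grows like $i^{a+1}$, while the right side grows at most like $i^a$. So $\mathfrak p$ contains $\sG_0$. By Theorem \ref{t.known}(iv) it contains $\sG$, which contradicts $a>0$.

Thus $\dim_\BK M<\infty$. The space $\Hom_\sD(M,\BK)$ contains $R_k$, and its dimension over $\BK^\sG$ is at most $\dim_\BK M$. We conclude by \eqref{e.int}.
\end{proof}

\section{Variation of restricted second fundamental forms}\label{s.high}

In this section $r\geq3$. Then $\sC_x$ is irreducible for $x\in X^o$, so $\Delta=\cC$. We freely discard closed subsets of $P$ of codimension at least two. In particular, we may assume that $\Sigma$ lies over $X^o$, so that it is smooth.

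\begin{definition}
A vector bundle $\sE$ on $P$ is \emph{admissible} if, for some $p\geq0$, the bundle $\sE(p\zeta)$ is a subsheaf of a trivial bundle and has no nonzero section.
\end{definition}

\begin{lemma}\label{l.adm}
If $p\geq1$ and $\lambda$ is a partition with $\lambda_1\leq p(c-2)$, then $\mathbb S^\lambda K\otimes(\det K)^p$ is admissible, where $\mathbb S^\lambda$ is the Schur functor.
\end{lemma}

\begin{proof}
We have $\wedge^jK\subset\wedge^{j+1}V\otimes\sO(H)$. So $\mathbb S^\lambda K$ embeds in a sum of copies of $\sO(\lambda_1H)$, and \eqref{e.det} gives the required embedding. If $\lambda\neq0$, then $\mathbb S^\lambda K$ has no sections on a fiber of $\pi$. If $\lambda=0$, then $\sO(-p(c-2)H)$ has no sections.
\end{proof}

Let $\rho:\BP K\times\BP\Lambda\to P$ be the projection, and put $L=\sO(2,1)$. The restricted second fundamental form is the section $W=Q_t(u,u)$ of $L$. Let $\At$ be the relative Atiyah algebra of $L$, so that $\rho_*\At=(\End K\oplus\End\Lambda)/\sO$. For a local vector field $v$ on $P$, the derivative $v(W)$ in a local frame of $K$ is well defined modulo $\End K\cdot W$. Inside the sheaf $T_P(-\log\cC)$ of fields tangent to $\cC$, define
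\[\sK=\{v\mid v(W)\in\rho_*\At\cdot W\},\qquad \sK_0=\{v\mid v(W)\in\End K\cdot W\}.\]

\begin{lemma}\label{l.koszul}
The sheaf $T_P(-\log\cC)/\sK$ has a filtration whose quotients embed in admissible bundles. The sheaf $\sK/\sK_0$ embeds in a trivial bundle.
\end{lemma}

\begin{proof}
The scheme $\Sigma$ is the zero scheme of the relative $1$-jet of $W$, and it has the expected codimension $n+c-2$. A field $v$ tangent to $\cC$ lifts generically to $\Sigma$. Since $W$ and its relative differential vanish on $\Sigma$, so does $v(W)$. Hence $T_P(-\log\cC)/\sK$ embeds in the cokernel of
\begin{equation}\label{e.at}
\rho_*\At\to\rho_*(I_\Sigma\otimes L).
\end{equation}

The Koszul complex resolves $I_\Sigma\otimes L$ by the bundles $\wedge^i\At\otimes L^{1-i}$, for $1\leq i\leq n+c-2$. The $i$-th term is filtered by the bundles
\[\wedge^aT_{\BP K/P}(2-2i)\boxtimes\wedge^{a'}T_{\BP\Lambda}(1-i),\qquad a+a'\in\{i-1,i\}.\]
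Let $i\geq2$. By Bott's formula, the second factor can have cohomology only in these cases:
\begin{itemize}
\item[(a)] in degree $0$, when $a'\geq i-1$, so that $i\leq c$ and $a\leq1$;
\item[(b)] in degree $c-1-a'$, when $i=c+1$;
\item[(c)] in degree $c-1$, when $i\geq c+2+a'$.
\end{itemize}
The first factor has sections only if $i=a=2$, and then the second factor is acyclic. Two possibilities remain for the first factor. Let $j$ be the total cohomological degree.

First, suppose that $2i=n+1$. Then the first factor has cohomology $\det K$ in degree $2i-3-a$. In case (a) we get $j\geq2i-4$, and in cases (b) and (c) we get $j\geq i+c-4$. Since $i\geq3$ and $c\geq3$, we always have $j\geq i-1$.

Second, suppose that the first factor has cohomology in the top degree $n-2$. This cohomology is $\mathbb S^{(2i-n-1-a,1^a)}K\otimes\det K$. In case (a) we have $j=n-2\geq c\geq i$. In case (b) we have $j\geq i-1$. Equality requires $n=c+2$ and $a'=c-1$, so $a\in\{1,2\}$, and the partition has first row at most $c-2$. In case (c) we have $j=n+c-3\geq i-1$. Equality requires $i=n+c-2$ and $a=n-2$, which gives $\Sym^{2c-4}K\otimes(\det K)^2$.

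So for $i\geq2$ these bundles have no $R^j\rho_*$ with $j\leq i-2$, and their $R^{i-1}\rho_*$ are admissible by Lemma \ref{l.adm}. The hypercohomology spectral sequence shows that \eqref{e.at} is injective, and that its cokernel is filtered by subsheaves of these admissible bundles. By the injectivity, the component of $v(W)$ in $\End\Lambda/\C$ is well defined for $v\in\sK$. It vanishes exactly on $\sK_0$.
\end{proof}

We treat $\sK_0$ by two arguments, which cover complementary ranges of $c$.

\begin{lemma}\label{l.small}
If $2c\leq n+4$, then $\sK_0$ embeds in an admissible bundle.
\end{lemma}

\begin{proof}
Differentiating a frame of the flag $x\subset\Pi$ represents a tangent vector of $P$ by a map $\varphi:\Pi\to V$. In this frame, the derivative of $q|_\Pi$ is $2Q(u,\varphi u)$. For $v\in\sK_0$ we can choose the frame so that $Q(u,\varphi u)=0$ on $\Pi$. Since \eqref{e.at} is injective, $\varphi$ is then unique modulo $\Hom(\Pi,x)$. So $\sK_0$ embeds in the direct image of $\sE(1)$, where $\sE$ is the kernel of
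\[(V/x)\otimes\sO\to\Lambda^*\otimes\sO(1),\qquad y\mapsto Q(u,y),\]
on the $\BP^{n-1}$-bundle $\BP\Pi$.

By Lemma \ref{l.vertex}, we may assume that this map is surjective. Its Buchsbaum--Rim complex resolves $\sE(1)$ by the bundles
\[\wedge^{c+1+j}(V/x)\otimes\Sym^j\Lambda\otimes\sO(1-c-j),\qquad0\leq j\leq n-1.\]
On the fibers, these have cohomology only in degree $n-1$. So the direct image of $\sE(1)$ embeds in the top direct image of the last term, which is
\[\Sym^{n-1}\Lambda\otimes\Sym^{c-2}\Pi\otimes\sO(-\zeta-(c-2)H).\]
This bundle is admissible, because $\Pi\subset V\otimes\sO$ and $c\geq3$.
\end{proof}

The other range needs two preparatory lemmas.

\begin{lemma}\label{l.line}
Let $Z$ be a vector space of dimension $k\geq6$. Let $M$ be a nonnegatively graded free $\Sym Z$-module, and let $\psi:Z\to M_1$ be a nonzero polynomial map. If the span $\Theta$ of the vectors $\xi\psi(\xi)$ has dimension at most $2k-3$, then the span $\Psi$ of the vectors $\psi(\xi)$ is a line.
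\end{lemma}

\begin{proof}
Take general $\xi_1,\xi_2\in Z$, and put $\psi_i=\psi(\xi_i)$ and $\overline M=M/(\xi_1,\xi_2)M$. Suppose that $\psi_1,\psi_2$ are independent in $\overline M$. Differentiating $\xi\psi(\xi)$ at $\xi_1$ and $\xi_2$ shows that the image of $\Theta$ in $\overline M$ contains $Z\psi_1+Z\psi_2$. Since $\overline M$ is free, this space has dimension at least $2(k-2)-1$. For three general $\xi\in\langle\xi_1,\xi_2\rangle$, the vectors $\xi\psi(\xi)$ map to zero in $\overline M$, and their classes in $\langle\xi_1,\xi_2\rangle\otimes\overline M$ are independent. This gives $\dim\Theta\geq2k-2$, a contradiction.

So $\psi_1,\psi_2$ are dependent in $\overline M$. By symmetry, either both vanish there or neither does. Hence, for general $\xi$,
\[\psi(\xi)\equiv\xi\,m(\xi)\pmod{\xi_1M_0+\C\psi_1},\qquad m(\xi)\in M_0.\]
Suppose that $m(\xi)\neq0$ for a dense set of $\xi$. Then the vectors $\xi^2m(\xi)$ span a space of dimension at least $\binom k2$ modulo $\xi_1M_1$. Reducing further modulo $Z\psi_1$ gives $\dim\Theta\geq\binom k2-(k-1)\geq2k-2$, again a contradiction.

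Therefore $\Psi\cap\xi_1M_0$ has codimension at most one in $\Psi$ for general $\xi_1$. For three independent choices of $\xi_1$, the sum of these subspaces is direct. So $3(\dim\Psi-1)\leq\dim\Psi$, and $\dim\Psi=1$.
\end{proof}

\begin{lemma}\label{l.TT}
If $c\geq4$, then $H^0(X,T_X\otimes T_X)=0$.
\end{lemma}

\begin{proof}
We show that $H^0(T_X\otimes T_{\BP^N})=0$. We know that $H^0(T_X(1))=0$. By the Euler sequence, it suffices to show that no nonzero class in $H^1(T_X)$ is killed by all linear forms.

The conormal sequence resolves $T_X=\Omega_X^{n-1}(r)$ by the bundles
\[B_j=\Sym^j\Lambda\otimes\Omega_{\BP^N}^{n-1-j}(r-2j)|_X,\qquad0\leq j\leq n-1.\]
Let $j\leq n-2$. By the Koszul resolution of $\sO_X$ and Bott's formula, $H^{j+1}(B_j)\neq0$ requires an integer $i\geq0$ with $r=2j+2i$ and $j+1+i=n-1-j$. These equations force $i=3-c<0$. So $H^1(T_X)$ embeds in $H^n(B_{n-1})$, compatibly with multiplication by linear forms. The latter space is dual to a sum of copies of $H^0(\sO_X(2c-4))=V^*\cdot H^0(\sO_X(2c-5))$. The claim follows.
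\end{proof}

\begin{lemma}\label{l.large}
If $2c\geq n+5$, then $\sK_0$ embeds in an admissible bundle.
\end{lemma}

\begin{proof}
Since $n\geq c+2$, the number $k=c-1$ satisfies $k\geq6$ and $n\leq2k-3$. Fix a general $x\in X$. Over $\Sym U_x^*$, let $M$ be the cokernel of the $c\times n$ Jacobian matrix $y\mapsto Q(u,y)$, graded so that $M_0=\Lambda^*$. The map $q$ is finite on the support of $M$, because $\sC_x$ is smooth. By Sard's theorem, the support has dimension at most $c-1$, which is the expected dimension. So the Buchsbaum--Rim complex is exact. In particular, $M$ is Cohen--Macaulay of dimension $k$, and the matrix has no linear syzygy.

Differentiating $q|_U$ in a local frame gives a linear map
\[\kappa:T_xX\to M_2=(\Lambda^*\otimes\Sym^2U_x^*)/(\End U_x\cdot q).\]
The kernel of $\kappa$ lies in the kernel of the derivative of $\disc$. So $\kappa$ is injective by Proposition \ref{p.disc}.

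Let $v\in\sK_0$ be a vector at a general point $(x,\xi)$, and put $a=d\pi(v)$. In a suitable frame of $K$, with derivative $\varphi:K\to U_x$, the form $\partial_aq+2Q(u,\varphi u)$ vanishes on $K$. Extending $\varphi$ to $U_x$, we obtain
\begin{equation}\label{e.kappa}
\kappa(a)=\xi\psi,\qquad\psi\in M_1.
\end{equation}
If $a=0$, then $\psi=0$, as $\xi$ is not a zero divisor on $M$. In that case $\varphi-\xi\otimes y$ is a linear syzygy for some $y\in U_x$, so $\varphi|_K=0$ and $v=0$. Thus $\sK_0$ embeds in $\pi^*T_X$.

Take a rational section of $\sK_0$ over the fiber at $x$, and clear denominators in \eqref{e.kappa}. The vectors $\xi\psi(\xi)$ lie in the $n$-dimensional image of $\kappa$. The module $M$ is free over $\Sym Z$ for a general $k$-dimensional subspace $Z\subset U_x^*$. By Lemma \ref{l.line}, $\psi(\xi)$ has a constant direction $\psi_0$. This holds for every section, so $\sK_0$ has rank at most one. If it is nonzero, its image on the fiber is spanned by the linear map $\xi\mapsto\kappa^{-1}(\xi\psi_0)$.

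The saturation of $\sK_0$ in $\pi^*T_X$ is therefore $\sO(-j\zeta-lH)$ with $j\in\{0,1\}$. Since $H^0(T_X)=0$, and by Lemma \ref{l.TT}, we have $l\geq1$. This line bundle is admissible.
\end{proof}

We can now prove the main result of this section.

\begin{theorem}\label{t.high}
If $r\geq3$, then $T_X$ is not pseudoeffective.
\end{theorem}

\begin{proof}
By Lemmas \ref{l.koszul}, \ref{l.small} and \ref{l.large}, the sheaf $T_P(-\log\cC)$ has a filtration in which one quotient embeds in a trivial bundle and all the others embed in admissible bundles.

First we show that $R_0=\C$. Otherwise, take a nonzero $f\in H^0(\sO(m\zeta))$ with $m>0$ minimal. Then $m\geq2$. By minimality, neither a trivial bundle nor an admissible bundle has a section after twisting by $(m-1)\zeta$. By Proposition \ref{p.dual}(iv), $v_f$ induces a section of $T_P(-\log\cC)\otimes\sO((m-1)\zeta)$, and this section must vanish. So $df$ is proportional to $\theta$. Then $mf=df(E)=0$, a contradiction.

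Next we check $(*)$. Let $\sF\subset T_Y$ be a subsheaf of nonnegative degree tangent to $\cC$. Its image $\overline\sF$ in $T_P(-\log\cC)$ also has nonnegative degree. Each quotient in the induced filtration of $\overline\sF$ has degree at most zero, hence exactly zero. A subsheaf of degree zero in a trivial bundle has Pl\"ucker coordinates in $R_0=\C$, so it is a constant subbundle outside codimension two. Hence the quotients lying in admissible bundles vanish, and $\overline\sF$ is trivial. Since $H^0(T_P)=0$, we get $\overline\sF=0$. So $\sF$ is contained in the line spanned by $E$, and $(*)$ holds.

By Proposition \ref{p.rank}, every $R_k$ is finite-dimensional. We conclude by Theorem \ref{t.known}(i).
\end{proof}

\section{Hamiltonian flows in index one and two}\label{s.low}

If $r=2$, then $X$ is covered by lines. If $r=1$, it is covered by smooth conics (see \cite[Lemma 4.2]{SZ}). In both cases a free member has trivial normal bundle. Let $F$ be an irreducible component of the space of these free curves; it has dimension $n-1$. The members of $F$ through a general point have distinct tangent directions $u_1,\dots,u_m$ \cite{HM}. The graphs $C$ of sections $\omega$ of $\Omega_X$ along members of $F$ sweep out a prime divisor $\cC_F\subset Y$, whose general fiber is $\bigcup u_i^\perp$. So there is a dominant rational map $\cC_F\dashrightarrow F$. The universal family is \'etale over $X$, so (ii) and (iv) of Proposition \ref{p.dual} hold for $\cC_F$.

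Let $\Phi$ be an equation of $\cC_F$, of degree $b$. Over a general member $\ell$ of $F$, the derivative of $\Phi$ transverse to the branch of $\ell$ is a polynomial $g(x,\omega)$ on $\ell\times H^0(\Omega_X|_\ell)$. If $u_1$ is the direction of $\ell$, then
\begin{equation}\label{e.g}
\deg_xg=b\,(H\cdot\ell)+2,\qquad g(x,\omega)\sim\prod_{i\neq1}\omega(u_i)\ \text{ for general }x\in\ell.
\end{equation}

The next lemma uses the classical Abel--Jacobi construction. See \cite{BS} for related results on hypersurfaces.

\begin{lemma}\label{l.unir}
$F$ is not uniruled.
\end{lemma}

\begin{proof}
Integration over the curves takes $H^{n-1,1}(X)=H^1(T_X(-r))$ to holomorphic $(n-2)$-forms on a smooth projective model of $F$. Their values at a general member $\ell$ are given by the natural map
\[H^1(X,T_X(-r))\to H^1(\ell,N_\ell(-r))=\wedge^{n-2}H^0(N_\ell)^*.\]
This map is surjective. Indeed, $H^1(\ell,T_{\BP^N}(-r))=0$, so by the normal sequence of $X$ the target is a quotient of $\Lambda^*\otimes H^0(\ell,\sO(2-r))$, and these sections extend to $X$. So holomorphic forms generically generate $\Omega_F^{n-2}$. On the other hand, all holomorphic forms are annihilated by the tangent vectors of a free rational curve. Since $n\geq3$, the model has no free rational curve.
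\end{proof}

\begin{lemma}\label{l.flow}
Suppose that $b>0$ and that every $R_k$ has finite rank over $R_0$. Let $v$ be an $R_0$-linear combination of $E$ and of fields $v_f$ with $f\in R_0$, such that $v(R_0)=0$. Then, along each lifted curve in $\cC_F$, the vector $d\pi(v)$ is tangent to the underlying member of $F$.
\end{lemma}

\begin{proof}
The field $v$ is tangent to $\cC_F$. So the local formula
\[\nabla s=v(s)-\frac kb\,\frac{v(\Phi)}{\Phi}\,s\]
defines an $R_0$-linear endomorphism of $R_k$. By finiteness of the rank, $\nabla$ satisfies a nonzero polynomial equation over $R_0$. As in Proposition \ref{p.dual}(iii), the nonzero coefficients do not vanish identically on $\cC_F$.

Along the trajectory of $v$ through a very general point of $\cC_F$, the elements of $R_k$ thus satisfy a linear differential equation with constant coefficients. So they are exponential polynomials in the time variable $z$. For large $k$, their ratios give affine coordinates on $Y$. Hence the function field of the Zariski closure of the trajectory lies in a field $\C(z,e^{a_1z},\dots,e^{a_lz})$, which is purely transcendental. The image of this closure in $F$ is unirational, so it is a point by Lemma \ref{l.unir}.
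\end{proof}

\begin{theorem}\label{t.two}
If $r=2$, then $T_X$ is not pseudoeffective.
\end{theorem}

\begin{proof}
Choose $\cC=\cC_F$ with $b>0$, as in Proposition \ref{p.dual}.

\emph{Step 1. Crossing points.} For general $x$, the scheme $\sC_x$ is a finite intersection of quadrics, so it has no three collinear points. Thus the linear factors in \eqref{e.g} are pairwise nonproportional. A general line avoids the set of codimension at least two over which $\sC_x$ is infinite (Lemma \ref{l.nonfree}). At each of its points $x$, it gives a reduced point of $\sC_x$. So $g$ has no factor depending only on $x$.

It follows that, for general $\omega$, the polynomial $g(\cdot,\omega)$ has $b+2\geq3$ simple zeros, which move with $\omega$. At each of these \emph{crossing points}, $C$ meets a second branch of $\cC$ transversally. That branch is swept out by lifts of other free lines.

Suppose that $\sF$ violates $(*)$. Along $C$, the bundle $\det\sF$ maps nontrivially to $T_C\otimes\wedge^\bullet(T'/T_C)$, a sum of copies of $\sO(2)$. This map has at most two zeros. At the remaining points of $C$, the sheaf $\sF$ is a subbundle containing $T_C$. This is impossible at a crossing point, because $\sF$ is tangent to the second branch. So $(*)$ holds, and every $R_k$ has finite rank over $R_0$.

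\emph{Step 2. A flow.} Suppose that $T_X$ is pseudoeffective. Then $R_0\neq\C$ by Theorem \ref{t.known}(i). Choose a transcendence basis $f_1,\dots,f_d$ of $R_0$. It remains algebraically independent on $\cC$. So at a general point of $\cC$, the level set of the $f_i$ contains $C$ and is transverse to $\cC$. Hence $\sigma$ does not vanish on the general level set, and $\theta$ is not in the span of the $df_i$.

Thus $v_{f_1},\dots,v_{f_d},E$ are generically independent. Solving $d$ linear equations over $R_0$, we find a nonzero combination $v$ of them with $v(R_0)=0$. It is not a multiple of $E$, since $E(R_0)\neq0$.

\emph{Step 3. The field $v$ is vertical.} By Lemma \ref{l.flow}, $d\pi(v)|_C$ is a section of $T_\ell=\sO(2)$. At a crossing point it is tangent to two different lines, so it vanishes. There are at least three crossing points, so $d\pi(v)$ is divisible by $\Phi$.

If $d\pi(v)\neq0$, we obtain a nonzero section $s\in H^0(Y,\pi^*U)$, because $b\geq1$. Since $U|_\ell=\sO(1)\oplus\sO(-1)^{n-1}$, the section $s|_C$ points along $\ell$. So $q(s)\in\Lambda^*\otimes R_0$ vanishes on $\cC$, and hence everywhere. Then $s$ selects one of the finitely many lines through a general point of $X$. The rationally connected variety $X$ would dominate a component of the space of free lines, contrary to Lemma \ref{l.unir}. So $v$ is vertical, given by some $\eta\in H^0(Y,\pi^*\Omega_X)$.

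\emph{Step 4. Contradiction.} The field $v$ is tangent to all of $\Delta$. So, outside codimension two in $Y$, the ratio $\eta(u)/\xi(u)$ is a regular function on the family of finite schemes $\sC_x\subset\BP U_x=\BP^c$. The Koszul complex of this family gives an embedding
\[H^0(\sO_{\sC_x})/\C\subset H^c(\BP U_x,\sO(-2c))=\Sym^{c-1}U_x\otimes\det U_x.\]
We obtain a section of $\Sym^{c-1}(T_X(-2))$ over $Y$. Since $T_X(-2)|_\ell=\sO\oplus\sO(-2)^{n-1}$, this section is, on each lifted line, a constant multiple of the $(c-1)$-st power of the tangent direction. A crossing point shows that the constant is zero. The section lies in a trivial bundle, because $T_X(-2)\subset\wedge^2V\otimes\sO$. As it vanishes on $\cC$, it vanishes everywhere.

So $\eta/\xi$ is constant on $\sC_x$. Since $\sC_x$ spans $\BP U_x$, the field $v$ is a multiple of $E$. This contradicts Step 2.
\end{proof}

In index one we begin with a self-intersection argument, like the one used for cubics in \cite{HLS}, applied to the polar surface $S$.

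\begin{theorem}\label{t.one}
If $r=1$, then $T_X$ is not pseudoeffective.
\end{theorem}

\begin{proof}
Here $c=n$ and $h_j=\binom{n-1+j}j$, so $\mu_n/\mu_{n-2}=4-2/n$. Lemma \ref{l.polar} gives
\begin{equation}\label{e.delta}
\zeta^2\cdot S=-\delta\,\zeta H\cdot S<0,\qquad\delta=\frac{n-2}{2n}.
\end{equation}
Suppose that $\zeta$ is pseudoeffective. Then some prime divisor $D\sim m\zeta+kH$ satisfies $\zeta\cdot D\cdot S<0$. By transversality, the functional $\phi(\alpha)=\alpha\cdot D\cdot S$ is nonnegative on every prime divisor other than $D$. Since $\phi(\zeta)<0$, we get $\phi(D)<0$. So no multiple of $D$ moves. A class $m\zeta+kH$ with $m\geq0$ and $k>0$ is either big or a multiple of $H$. Hence $k\leq0$, and $m\geq2$ because $H^0(T_X)=0$. Fix a family $F$ of conics.

\emph{Case 1: $D\neq\cC_F$.} Then $2k=D\cdot C\geq0$, so $D$ is defined by a function $f\in R_0$. Also $\phi(\cC_F)\geq0$, which forces $b>0$. A section of $j\zeta+lH$ is divisible by $f$ whenever $\phi(j\zeta+lH)<0$. So $R_0=\C[f]$, and every $R_l$ is finitely generated over $R_0$. By Lemma \ref{l.flow}, $d\pi(v_f)$ is tangent to the conics along $\cC_F$. Hence $\theta(v_f)=\pm mf$ vanishes on $\cC_F$, a contradiction.

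\emph{Case 2: $D=\cC_F$.} Now $b=k$, and $m$ is the number of directions $u_i$. We proceed in three steps.

\emph{Step 1. The polynomial $g$ has no nonconstant factor depending only on $\omega$.} Otherwise some direction, say $u_2$, is constant in the trivial normal bundle of the conic with direction $u_1$. Then the local distribution $\langle u_1,u_2\rangle$ is pulled back from a line field on $F$, so it is integrable. A general leaf is swept out by the conics of direction $u_2$ that meet one conic of direction $u_1$. So it is open in an algebraic surface. On a resolution of this surface, the conics of direction $u_1$ move, and their normal bundles embed in a trivial bundle. They are therefore fibers of a fibration. The base is dominated by a conic of direction $u_2$, so it gives a rational curve through a general point of $F$. This contradicts Lemma \ref{l.unir}.

In particular, $\deg_xg=2k+2$ is positive, so $k=0$. Thus $\Phi\in R_0$. The field $v_\Phi$ is tangent to each $C\subset D$, and it vanishes there exactly at the zeros of $g(\cdot,\omega)$.

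\emph{Step 2. We have $2(m-1)\delta\leq1$, and $g(\cdot,\omega)$ has a double zero.} By \eqref{e.delta}, the inverse image of $D$ in $S$ has a component, with normalization $R$, such that
\[H\cdot R>0,\qquad\zeta\cdot R\leq-\delta\,H\cdot R.\]
By transversality, we may assume that $R$ meets any prescribed dense open subset of $D$. The lifted conics through the points of $R$ sweep out a surface in $R\times D$, which has $R$ as a section. The twisted field $v_\Phi$ is tangent to this surface, so it lifts to the minimal resolution. Contract the fiber components disjoint from $R$. We obtain a $\BP^1$-bundle over $R$, with fiber class $e$. The push-forward of $H$ is nef, and it has degree $2$ on $e$. The push-forward of $(m-1)\zeta$ is numerically $-\nu e$, where $\nu=-(m-1)\zeta\cdot R>0$.

The zero divisor $Z$ of $v_\Phi$ has class $c_1(T_{\rm rel})-\nu e$, so $Z^2=-4\nu<0$. Hence the ruled surface has a section $R_\infty$ with $R_\infty^2=-a<0$, and $Z\equiv2R_\infty+(a-\nu)e$. Every other irreducible horizontal curve has class $iR_\infty+je$ with $j\geq ia$ \cite[V.2.20]{Ha}. So $Z$ is the sum of $2R_\infty$ and fibers, and $\nu\leq a$. This gives the double zero. Moreover $R\neq R_\infty$, since $v_\Phi$ does not vanish at a general point of $D$. Therefore
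\[H\cdot R\geq2a\geq2\nu\geq2(m-1)\delta\,H\cdot R.\]

\emph{Step 3. Contradiction.} Monodromy permutes the $u_i$ transitively. Let $\sE\subset T_X$ be the saturated subsheaf they span, and let $\rho$ be its rank. Among the subspaces maximizing the number of $u_i$ they contain divided by their dimension, there is a unique largest one. By transitivity it is $\sE_x$. So a $j$-dimensional subspace contains at most $jm/\rho$ of the $u_i$. By the Hilbert--Mumford criterion, $\Phi_x=\prod u_i\in\Sym^m\sE_x$ is semistable. An invariant of $\Phi$ then gives a nonzero section of a positive power of $\det\sE$. By \eqref{e.sub}, $\rho=n$.

Thus $n\leq m\leq1+n/(n-2)$, which leaves only $n=3$ and $m\in\{3,4\}$. A plane contains at most $2m/3<3$ of the $u_i$, so the linear factors in \eqref{e.g} are pairwise nonproportional. By Step 1 they move with $x$. So $g(\cdot,\omega)$ has a simple zero for general $\omega$. Since $\deg_xg=2$, this contradicts Step 2.
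\end{proof}

We can now prove the main result.

\begin{proof}[Proof of Theorem \ref{t.main}]
Linear spaces and quadrics have vector fields. An intersection of two quadrics has $H^0(\Sym^2T_X)\neq0$ by \cite{BEHLV}. So (iii) implies (ii), and clearly (ii) implies (i).

Suppose that (iii) fails. Discard the linear equations. If $\tau>0$, then Theorem \ref{t.eff} shows that every $R_k$ is finite-dimensional, so $T_X$ is not pseudoeffective. This covers all types with some $d_i\geq3$, except cubic hypersurfaces. For $c$ quadrics we have $\tau=(c-1)/n-1$, so it also covers $c\geq n+2$. Cubic hypersurfaces and intersections of $n+1$ quadrics are covered by Theorem \ref{t.known}(v). The remaining varieties are intersections of $c$ quadrics with $3\leq c\leq n$, and Theorems \ref{t.high}, \ref{t.two} and \ref{t.one} apply to them.
\end{proof}

\end{document}
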